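\documentclass[preprint]{revtex4}
\usepackage{amssymb}
\usepackage{amsmath}
\newtheorem{result}{Result}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ve}{\varepsilon}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}

\begin{document}

\title{Entangling time of two qubits in a thermal spin-bath with anisotropic XY coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two non-interacting qubits in a thermal bath of $N$ spins with anisotropic $XY$ couplings are treated analytically for large $N$. All angular-momentum sectors of the bath are kept. The reduced dynamics is derived rigorously for every initial state, anisotropy $\gamma$ and temperature $0<T\le\infty$, over the whole range of times $t=O(\sqrt N)$. We prove that (i) at a fixed time the negativity created from separable states is $O(N^{-2})$, so the large concurrence predicted by the single-mode Holstein-Primakoff reduction does not occur for the Gibbs state of the spins; (ii) for $|\gamma|<1$ the bath nevertheless entangles the qubits in the thermodynamic limit, even at infinite temperature, and the time needed is exactly of order $\sqrt N$: nothing survives the limit at $t=o(\sqrt N)$, while at $t=\tau\sqrt N$ the largest negativity starts to grow as $\tau^4$; (iii) the state $\ket{01}$ acquires a nonzero limiting concurrence, given by an explicit formula, if and only if $0<|\gamma|<1$.
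\end{abstract}

\maketitle

\section{Introduction}

Electron spins confined in quantum dots are natural carriers of quantum information \cite{Loss}, and their main source of noise is the surrounding ensemble of nuclear spins. Such an environment destroys coherence. If it is shared by two qubits, it can also entangle them \cite{Braun}. A realistic spin bath is large, highly mixed and almost unpolarized. It is therefore important to know whether this second effect survives when the number $N$ of bath spins grows, and how long it takes.

The spin star is the standard model for this question. Breuer and co-workers \cite{Breuer} solved it for one central spin, and Hamdouni and co-workers \cite{Hamdouni} for two, with isotropic $XY$ coupling. Yuan and co-workers \cite{Yuan} included interactions within the bath and replaced it by one boson through the Holstein-Primakoff transformation. Jing and L\"u \cite{JL} extended that reduction to anisotropic couplings and integrated the bosonic model numerically. They reported a concurrence of about $0.8$ generated from $\ket{01}$ in the isotropic case, and concluded that anisotropy suppresses this generation and protects the initial state.

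The large-$N$ limit at fixed time is now well understood. Carollo \cite{Carollo} and Fantechi and Merkli \cite{FM} derived bosonic limits from the quantum central limit theorem, and Barberena \cite{Barberena} incorporated the multiplicities of the total spin into the Holstein-Primakoff method. The commutator of the collective variables is proportional to the polarization of the bath. An unpolarized bath thus acts as a frozen classical Gaussian field \cite{Merkulov,HP}, which cannot create entanglement. The later motion of this field has been studied semiclassically and numerically for one central spin \cite{Merkulov,Erlingsson,Stanek}. For two qubits, Xu and co-workers \cite{Xu} reported weak or no entanglement generation by finite mixed baths. Christ and co-workers \cite{Christ} showed that a completely mixed bath can mediate entanglement with the help of switched couplings, an ancilla and a measurement. To our knowledge, it has not been established whether the undriven thermal bath of Ref.~\cite{JL} entangles the qubits as $N\to\infty$.

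In this paper we show that it does, and that the time required is of order $\sqrt N$. We obtain the limiting dynamics on this time scale from the spin Hamiltonian itself. Our tools are adapted from Anderson's Weyl calculus \cite{Anderson} and from adiabatic Egorov theorems for matrix-valued symbols \cite{PST,BG,ST}, and every estimate we need is proved below. Sec.~\ref{model} presents the model and the transformation from bath operators to functions. The reduced dynamics is derived in Sec.~\ref{calc}. Sec.~\ref{results} applies it to product states and Bell states, and Sec.~\ref{concl} summarizes the findings.

\section{Model and Transformation}\label{model}

The Hamiltonian of Ref.~\cite{JL} is $H=H_S+H_{SB}+H_B$, with
\begin{eqnarray}
H_S&=&\mu_0(\sigma_{01}^z+\sigma_{02}^z),\\
H_{SB}&=&\frac{g_0}{2\sqrt N}\sum_{i=1}^N\left[(1+\gamma)(\sigma_{01}^x+\sigma_{02}^x)\sigma_i^x+(1-\gamma)(\sigma_{01}^y+\sigma_{02}^y)\sigma_i^y\right],\\
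H_B&=&\frac{g}{2N}\sum_{i\ne j}\left[(1+\gamma)\sigma_i^x\sigma_j^x+(1-\gamma)\sigma_i^y\sigma_j^y\right].
\end{eqnarray}
We fix $\mu_0,g_0,g>0$, $|\gamma|\le1$ and $\beta=1/T\in[0,\infty)$. Constants denoted by $c$ may depend on these parameters but never on $N$. The bath starts in $\rho_B=e^{-\beta H_B}/\Tr e^{-\beta H_B}$, and a state $\rho$ of the qubits evolves into
\begin{equation}
\Lambda_{N,t}(\rho)=\Tr_B\left[e^{-iHt}(\rho\otimes\rho_B)e^{iHt}\right].
\end{equation}

Let $\ve=N^{-1/2}$, $X_j=\ve\sum_i\sigma_i^j$ and $S=(\sigma_{01}+\sigma_{02})/2$, where $j=1,2,3$ stands for $x,y,z$. With $a_{1,2}=g_0(1\pm\gamma)/2$ and $b_{1,2}=g(1\pm\gamma)$, we have $H=K(X)+h(X)-g$, where
\begin{equation}
K(x)=2B(x)\cdot S,\quad B(x)=(a_1x_1,a_2x_2,\mu_0),\quad h(x)=\tfrac12(b_1x_1^2+b_2x_2^2).
\end{equation}
The commutators are $[X_j,X_k]=i\ve\,\omega_{jk}(X)$, where $\omega$ is antisymmetric and $\omega_{12}(x)=2x_3$, cyclically. For matrix-valued functions we write $\{F,G\}=\sum_{jk}\omega_{jk}\,\partial_jF\,\partial_kG$.

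The single-mode reduction keeps only the $N+1$ states of total spin $N/2$. Since $h(X)\ge0$, and since $\Tr e^{-\beta h(X)}\ge2^Ne^{-\beta g}$ by convexity, their weight in $\rho_B$ is at most $(N+1)2^{-N}e^{\beta g}$. We therefore need a transformation which covers the whole bath space.

Put $\tr=2^{-N}\Tr$ and $\|Y\|_p=(\tr|Y|^p)^{1/p}$. For operators, $O(\ve^k)$ will mean a bound in each of these norms with $p<\infty$. Such bounds are unitarily invariant, and they can be multiplied by H\"older's inequality. The Trotter formula and H\"older's inequality give $\|e^{z\cdot X}\|_p\le\|e^{{\rm Re}\,z\cdot X}\|_p$ for $z\in\mathbb C^3$. On the bath space, this yields
\begin{equation}\label{expbound}
\|e^{z\cdot X}\|_p\le\left[\cosh(p\ve|{\rm Re}\,z|)\right]^{N/p}\le e^{p|{\rm Re}\,z|^2/2}.
\end{equation}
In particular, $X_j=O(1)$.

A \emph{symbol} is a smooth $4\times4$ matrix function $F$ on $\mathbb R^3$ such that $F$ and each of its derivatives have a bound $ce^{c|x|}$, with $c$ depending on the order. A family of symbols is \emph{bounded} if these constants are uniform. All estimates below are uniform over bounded families. For large $L$, the function $F/\sum_j\cosh(Lx_j)$ has integrable derivatives up to order ten. Fourier inversion then gives a matrix-valued measure $m_F$, carried by $|{\rm Re}\,z|=L$ and with a finite sixth absolute moment, such that $F(x)=\int e^{z\cdot x}dm_F(z)$. We define
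\begin{equation}
\Op F=\int dm_F(z)\otimes e^{z\cdot X}.
\end{equation}
This is the Weyl calculus \cite{Anderson}. It does not depend on the choice of $m_F$. Indeed, the operator norm of $e^{z\cdot X}$ is at most $e^{\sqrt N|{\rm Re}\,z|}$. By the Paley-Wiener-Schwartz theorem, $e^{z\cdot X}$ is the Laplace transform of a compactly supported distribution of order at most two, and $\Op F$ is the value of that distribution on $F$. Note that $\Op(F^\dagger)=(\Op F)^\dagger$, and that $\Op A=A$ for a constant matrix $A$.

Equation~(\ref{expbound}) gives $\Op F=O(1)$. We shall use three further rules:
\begin{eqnarray}
X_j\Op F&=&\Op\left(x_jF+\tfrac{i\ve}{2}\{x_j,F\}\right)+O(\ve^2),\label{r1}\\
\Op F\,\Op G&=&\Op(FG)+O(\ve),\label{r2}\\
\tr(\Op F\,\Op G)&=&\E_0\Tr(FG)+O(\ve^2).\label{r3}
\end{eqnarray}
Here $\E_0$ is the standard Gaussian average on $\mathbb R^3$. For $(\Op F)X_j$, the bracket in Eq.~(\ref{r1}) changes sign. It suffices to prove these rules for exponentials whose arguments $z,z'$ have bounded real parts, with errors of degree at most four in $|z|$ and $|z'|$.

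For Eq.~(\ref{r1}), let $Y(s)=e^{sz\cdot X}X_je^{(1-s)z\cdot X}$. Then $\int_0^1Y\,ds=\partial_{z_j}e^{z\cdot X}=\Op(x_je^{z\cdot x})$. The commutation relations give $\int_0^1Y'ds=-i\ve\Op\{x_j,e^{z\cdot x}\}$ and $Y''=O(\ve^2|z|^2)$. Up to an error of this last size, $Y(0)$ and $Y(1)$ equal $\int_0^1(Y\mp Y'/2)\,ds$, as required.

For Eq.~(\ref{r2}), set $Z=z\cdot X$ and $Z'=z'\cdot X$. The derivative of $e^{sZ}e^{sZ'}e^{(1-s)(Z+Z')}$ with respect to $s$ is
\[
\int_0^s e^{sZ}e^{s'Z'}[Z,Z']\,e^{(s-s')Z'}e^{(1-s)(Z+Z')}ds'=O(\ve|z||z'|),
\]
and we integrate over $0\le s\le1$.

For Eq.~(\ref{r3}), we must compare $y_1^N$ with $y_2^N$, where
\[
y_1=\tfrac12\Tr\left(e^{\ve z\cdot\sigma}e^{\ve z'\cdot\sigma}\right),\qquad y_2=e^{\ve^2(z+z')\cdot(z+z')/2}.
\]
Both are even entire functions of $(\ve z,\ve z')$, they agree to second order, and their moduli are at most $e^{c\ve^2}$. Hence $|y_1-y_2|\le c\ve^4(|z|+|z'|)^4$. This follows from Taylor's theorem when $\ve(|z|+|z'|)\le1$, and from boundedness otherwise. Finally, $|y_1^N-y_2^N|\le Ne^c|y_1-y_2|$.

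Applying Eq.~(\ref{r1}) once for $K$ and twice for $h$, we obtain the transformed Heisenberg generator:
\begin{eqnarray}
i[H,\Op F]&=&\Op\left(i[K,F]+\ve\mathcal LF\right)+O(\ve^2),\label{gen}\\
\mathcal LF&=&\tfrac12\left(\{F,K\}-\{K,F\}\right)+\{F,h\}.
\end{eqnarray}
In the same way, $h(X)\Op e^{-sh}=\Op(he^{-sh})+O(\ve^2)$, because $\{h,e^{-sh}\}=0$. The $s$-derivative of $e^{-(\beta-s)h(X)}\Op e^{-sh}$ is thus $O(\ve^2)$ on $[0,\beta]$. After normalization with Eq.~(\ref{r3}), the Gibbs state becomes
\begin{equation}\label{gibbs}
2^N\rho_B=\Op\varrho+O(\ve^2),\qquad\varrho=e^{-\beta h}/\E_0e^{-\beta h}.
\end{equation}
We write $\E f=\E_0(\varrho f)$. Under $\E$, the $x_j$ are independent centered Gaussian variables with variances $(1+\beta b_1)^{-1}$, $(1+\beta b_2)^{-1}$ and $1$.

\section{Analytical Calculation procedures}\label{calc}

Let $\ket s$ be the singlet. Label the triplet vectors by $\ket v=(v\cdot\sigma_{01})\ket s$ with $v\in\mathbb C^3$, so that $(e\cdot S)\ket v=i\ket{e\times v}$. Put
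\begin{equation}
\Omega=|B|\ge\mu_0,\qquad n=B/\Omega,\qquad u=n_3=\mu_0/\Omega.
\end{equation}
For $m=0,\pm1$, let $\ket{m,x}$ be the triplet eigenvector of $K(x)$ with eigenvalue $2m\Omega$, and let $P_m$ be its projector. Thus $P_0=\ket n\bra n$. The spectral projectors of $K$ are $\Pi_\pm=P_\pm$ and $\Pi_0=P_0+\ket s\bra s$.

To each level we attach the classical flow $\Phi_m^\tau$ of
\begin{equation}\label{flow}
\frac{dx}{d\tau}=\{x,h_m\}=2\nabla h_m\times x,\qquad h_m=h+2m\Omega.
\end{equation}
These flows preserve volume and $|x|$. The degenerate level also carries a phase,
\begin{equation}
\theta(\tau,x)=\int_0^\tau w(\Phi_0^{\tau'}x)\,d\tau',\qquad w=-4a_1a_2\mu_0x_3/\Omega^2.
\end{equation}
With $V_\pm=\ket{\pm,\Phi_\pm^\tau x}\bra{\pm,x}$ and $V_0=\ket s\bra s+e^{-i\theta}\ket{n(\Phi_0^\tau x)}\bra{n(x)}$, we define two channels which do not depend on $N$:
\begin{equation}\label{channels}
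\Lambda_t^{\rm fast}(\rho)=\E\left[e^{-iKt}\rho\,e^{iKt}\right],\qquad
\Lambda_\tau^{\rm slow}(\rho)=\sum_m\E\left[V_m\rho V_m^\dagger\right].
\end{equation}
The distance $\|\Lambda-\Lambda'\|$ between channels is the maximum of $\Tr|\Lambda(\rho)-\Lambda'(\rho)|$ over all states.

\begin{result}\label{R1}
Fix any $t_0,\tau_0>0$.

(a) For $0\le t\le t_0$, $\|\Lambda_{N,t}-\Lambda_t^{\rm fast}\|\le c/N$.

(b) There is a function $\delta(t)$, independent of $N$ and tending to zero as $t\to\infty$, such that
\[
\|\Lambda_{N,t}-\Lambda^{\rm slow}_{t/\sqrt N}\|\le\delta(t)\qquad\mbox{for }0<t\le\tau_0\sqrt N.
\]
\end{result}

Part (a) is the known frozen-field limit \cite{Merkulov,HP}, with the error bound that we need later. Part (b) is new, as far as we know.

For the derivation, write $\mathcal U_tY=e^{iHt}Ye^{-iHt}$. By Eq.~(\ref{gibbs}), any observable $A$ of the qubits satisfies
\begin{equation}\label{expect}
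\Tr[A\,\Lambda_{N,t}(\rho)]=\tr\left[\Op(\varrho\rho)\,\mathcal U_t\Op A\right]+O(\ve^2).
\end{equation}
Suppose that a bounded family $F_t$ solves $\partial_tF_t=i[K,F_t]+\ve\mathcal LF_t$, up to $\ve^2$ times a bounded family. Differentiating $\mathcal U_{t-t'}\Op F_{t'}$ in $t'$ and using Eq.~(\ref{gen}), we get
\begin{equation}\label{duhamel}
\mathcal U_t\Op F_0=\Op F_t+O(\ve^2t).
\end{equation}

\emph{Bounded times.} Take $F_t=A_t+\ve A_t'$, where $A_t=e^{iKt}Ae^{-iKt}$ and
\[
A_t'=\int_0^te^{iK(t-t')}(\mathcal LA_{t'})e^{-iK(t-t')}dt'.
\]
This family satisfies the hypothesis of Eq.~(\ref{duhamel}). None of $K$, $h$ and $A_t$ depends on $x_3$, so $\mathcal LA_t$ involves only $\omega_{12}=2x_3$. Therefore $A_t'$ is odd in $x_3$ and $\E A_t'=0$. Equations~(\ref{r3}), (\ref{expect}) and (\ref{duhamel}) prove part (a).

\emph{Transport within a level.} Let $F$ be a symbol with $F=F^{\rm d}$, where $F^{\rm d}=\sum_m\Pi_mF\Pi_m$. Set $F_\tau(x)=\sum_mV_m^\dagger F(\Phi_m^\tau x)V_m$. We claim that
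\begin{equation}\label{egorov}
\mathcal U_t\Op F=\Op F_\tau+O(\ve),\qquad\tau=\ve t\le\tau_0.
\end{equation}
Every derivative of the vector field (\ref{flow}) is bounded by $c(1+|x|)$, and $|x|$ is conserved. Gronwall's inequality, applied successively to the derivatives of the flow, shows that the $\Phi_m^\tau$ form a bounded family of symbols. The same then holds for $F_\tau$ and $\partial_\tau F_\tau$.

The symbol $F$ is a sum of terms $fQ$. Here $f$ is scalar, and $Q$ is one of $P_m$, $\ket s\bra s$, $\ket n\bra s$ and $\ket s\bra n$, the last three belonging to the level $m=0$. The product rule gives
\[
\mathcal L(fQ)=\tfrac12\left(Q\{f,K\}+\{f,K\}Q\right)+\{f,h\}Q+f\mathcal LQ.
\]
Writing $K_j=\partial_jK$, we have $\Pi_mK_j\Pi_m=2m(\partial_j\Omega)\Pi_m$. Hence
\begin{equation}\label{diag}
[\mathcal L(fQ)]^{\rm d}=\{f,h_m\}Q+f(\mathcal LQ)^{\rm d}.
\end{equation}

For $Q=\ket s\bra s$ the last term is zero. For $Q=P_m$, use $\partial_jP_m=R_mK_jP_m+P_mK_jR_m$ with $R_m=\sum_{l\ne m}P_l/[2(m-l)\Omega]$. This shows that $\{P_m,h\}^{\rm d}=0$. The rest of $\mathcal LP_m$ is $\frac12\sum_{jk}\omega_{jk}(\partial_jP_m\,K_k+K_k\,\partial_jP_m)$. The diagonal blocks of the expression in parentheses are
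\[
P_m(K_jR_mK_k+K_kR_mK_j)P_m,\qquad\frac{P_l(K_jP_mK_k+K_kP_mK_j)P_l}{2(m-l)\Omega}\quad(l\ne m).
\]
They are symmetric in $j,k$, so $(\mathcal LP_m)^{\rm d}=0$.

For $Q=\ket n\bra s$, we use $\bra sK_j=0$ and $n\cdot\partial_jn=0$. They give $(\mathcal LQ)^{\rm d}=\bra n\mathcal LQ\ket s\,Q$, with
\[
\bra n\mathcal LQ\ket s=-\frac12\sum_{jk}\omega_{jk}\bra nK_j\ket{\partial_kn}
=-\frac i\Omega\sum_{jk}\omega_{jk}\,n\cdot(\partial_jB\times\partial_kB)=iw.
\]
The remaining case is the adjoint one.

The function $f\circ\Phi_m^\tau$ solves $\partial_\tau f_\tau=\{f_\tau,h_m\}$, and $e^{i\theta}f\circ\Phi_0^\tau$ solves $\partial_\tau f_\tau=\{f_\tau,h\}+iwf_\tau$. Equation~(\ref{diag}) therefore yields $\partial_\tau F_\tau=(\mathcal LF_\tau)^{\rm d}$. The off-diagonal part of $\mathcal LF_\tau$ is cancelled by $i[K,F_\tau']$, where
\[
F_\tau'=i\sum_{m\ne l}\frac{\Pi_m(\mathcal LF_\tau)\Pi_l}{2(m-l)\Omega}.
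\]
Since $[K,F_\tau]=0$, Eq.~(\ref{duhamel}) applies to $F_{\ve t}+\ve F'_{\ve t}$. This proves Eq.~(\ref{egorov}).

\emph{Loss of coherence between levels.} Fix $m\ne l$, and put $Y=\mathcal U_t\Op(\Pi_mA\Pi_l)$ and $I(G)=\tr[(\Op G)Y]$. By Eq.~(\ref{r2}), the relations
\begin{eqnarray*}
Y&=&(\Op\Pi_m)\,Y\,(\Op\Pi_l)+O(\ve),\\
\Op[(\Phi_m^\tau x)_j\Pi_m]\,Y&=&Y\Op[(\Phi_l^\tau x)_j\Pi_l]+O(\ve)
\end{eqnarray*}
hold at $t=0$. They remain true for $\tau=\ve t\le\tau_0$ by Eq.~(\ref{egorov}), because $\mathcal U_t$ preserves products. The first relation gives $I(G)=I(\Pi_lG\Pi_m)+O(\ve)$. For $G=\Pi_lG\Pi_m$, the second gives
\begin{equation}\label{parts}
I(\Delta_jG)=O(\ve/\tau)=O(1/t),\qquad\Delta(\tau,x)=\frac{\Phi_m^\tau x-\Phi_l^\tau x}{\tau}.
\end{equation}

The vector $\Delta$ is the average over $[0,\tau]$ of the difference of two velocities. It is thus a bounded family of symbols, continuous on $0\le\tau\le\tau_0$. It is real analytic in $x$, and near the origin
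\[
\Delta=\frac{4(m-l)}{\mu_0}\,(a_1^2x_1,a_2^2x_2,0)\times x+O(|x|^3).
\]
For each $\tau$, its zeros therefore form a set of measure zero.

Now take $G=\varrho\,\Pi_l\rho\Pi_m$ and $\eta>0$. Apply Eq.~(\ref{parts}) to $\Delta_jG/(|\Delta|^2+\eta^2)$ and sum over $j$. What remains of $I(G)$ is $I(\eta^2G/(|\Delta|^2+\eta^2))$, which we bound by the Cauchy-Schwarz inequality and Eq.~(\ref{r3}). Since $\ve\le\tau_0/t$, we obtain
\begin{equation}
|I(\varrho\rho)|\le\frac{c_\eta}{t}+c\left[\E_0\frac{\eta^4}{(|\Delta|^2+\eta^2)^2}\right]^{1/2},
\end{equation}
with $c$ independent of $\eta$. The last average is continuous in $\tau$ and decreases to zero as $\eta\to0$. By Dini's theorem, it does so uniformly on $[0,\tau_0]$. Choosing first $\eta$ small and then $t$ large, we see that the terms $\Pi_mA\Pi_l$ with $m\ne l$ drop out of Eq.~(\ref{expect}), uniformly in $N$. By Eq.~(\ref{egorov}), the term $A^{\rm d}$ contributes $\Tr[A\Lambda_\tau^{\rm slow}(\rho)]+O(\ve)$. This proves part (b).

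We shall also need that $\Lambda_\tau^{\rm slow}$ is a smooth and even function of $\tau\in\mathbb R$. It is smooth because each $\tau$-derivative of its integrand is bounded by a polynomial in $|x|$. It is even because the reflection $x_3\to-x_3$ preserves $\E$ and $K$, reverses all three flows, and changes the sign of $w$.

\section{Analytical results and discussions}\label{results}

We discuss three quantities: (i) the concurrence $C$ \cite{Wootters}; (ii) the fidelity $Fd$ with the state evolved under $H_S$ alone; (iii) the negativity
\begin{equation}
\mathcal N(\rho)=2\max\{0,-\lambda_{\min}(\rho^\Gamma)\}.
\end{equation}
Here $\Gamma$ is the map $\sigma_{02}\to-\sigma_{02}$, which is the partial transposition up to a local unitary. The negativity is continuous and convex. For two qubits it vanishes exactly on separable states \cite{Peres,Horodecki}, and $\mathcal N\le C$ \cite{Verstraete}. We denote by $\mathcal E(\Lambda)$ the maximum of $\mathcal N(\Lambda(\rho))$ over separable $\rho$. By convexity, it is attained on a pure product state.

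The singlet weight $p_s=\bra s\rho\ket s$ is conserved by all our channels. Its importance for common baths is familiar from Markovian models \cite{BF,McCutcheon}. Expand $\rho$ in Pauli matrices and use $\sigma_{02}\ket s=-\sigma_{01}\ket s$. With $\chi=\langle\sigma_{01}\times\sigma_{02}\rangle$, one finds
\begin{eqnarray}
\rho\ket s&=&p_s\ket s+\ket r,\qquad r=\tfrac14\left(\langle\sigma_{01}-\sigma_{02}\rangle-i\chi\right),\\
\rho^\Gamma\ket s&=&(\tfrac12-p_s)\ket s+\ket d,\qquad d=\tfrac12\langle S\rangle-i\,{\rm Im}\,r.\label{PT}
\end{eqnarray}
If $p_s=1/2$, restrict $\rho^\Gamma$ to the span of $\ket s$ and $\ket d$. One diagonal entry is zero, the other is at most one, and the off-diagonal entries equal $|d|$. Therefore
\begin{equation}\label{witness}
\mathcal N(\rho)\ge\sqrt{1+|\langle S\rangle|^2+4|{\rm Im}\,r|^2}-1\qquad(p_s=\tfrac12).
\end{equation}

\subsection{Product states}

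At $|\gamma|=1$, both $H$ and $\rho_B$ involve only one component of $X$. Then $\Lambda_{N,t}$ is a mixture of local unitaries, and it creates no entanglement for any $N$ or $t$. For all other anisotropies we have the following.

\begin{result}\label{R2}
Let $|\gamma|<1$ and $0<T\le\infty$.

(a) For each $t>0$ there is a constant $c$ such that $\mathcal E(\Lambda_{N,t})\le c/N^2$. A pure product state with Bloch vectors $e,e'$ is exactly separable at time $t$ if $|e+e'|\ge c/N$.

(b) If $t_N=o(\sqrt N)$, then $\mathcal E(\Lambda_{N,t_N})\to0$.

(c) The limit $\mathcal E_\infty(\tau)=\lim_{N\to\infty}\mathcal E(\Lambda_{N,\tau\sqrt N})$ exists for every $\tau>0$. There are $c_1,c_2,\tau_*>0$ such that
\begin{equation}
c_1\tau^4\le\mathcal E_\infty(\tau)\le c_2\tau^4\qquad(0<\tau\le\tau_*).
\end{equation}
For $\gamma=0$, $\mathcal E_\infty(\tau)>0$ for every $\tau>0$.
\end{result}

We begin with the upper bounds. Let $\Lambda_0$ be either $\Lambda_t^{\rm fast}$ or $\Lambda_0^{\rm slow}$. Each is an average over common rotations $R$ of the two qubits about the axis $n$. The angle is $2\Omega t$ in the first case and uniformly distributed in the second. Since $a_1,a_2>0$, we may let $B$ go to infinity in any direction of the $xy$ plane. The closed support of $R$ thus contains all rotations about axes in that plane.

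It follows that, for some $0<c_0\le1$,
\begin{equation}\label{variance}
{\rm Var}(y^\dagger Rv)\ge c_0|y|^2\qquad\mbox{for }y,v\in\mathbb C^3,\quad\tfrac12\le|v|^2\le1.
\end{equation}
By compactness, we only have to exclude that $y^\dagger Rv$ is constant on the support with $y,v\ne0$. Suppose it is, and differentiate once and twice in the angle. This gives $\bar y\cdot(e\times v)=0$ and $\bar y\cdot v=(\bar y\cdot e)(e\cdot v)$ for every unit vector $e$ in the plane. Hence
\[
(\bar y_jv_k)=\begin{pmatrix}z_0&z_1&z_2\\-z_1&z_0&z_3\\z_2&z_3&-z_0\end{pmatrix}.
\]
All $2\times2$ minors of this matrix vanish, so $z_1^2=z_2^2=z_3^2=-z_0^2$ and $z_0z_3=-z_1z_2$. Squaring the last relation gives $-z_0^4=z_0^4$. The matrix is then zero, a contradiction.

Let $\Lambda$ be any channel which conserves $p_s$, with $\delta=\|\Lambda-\Lambda_0\|\le c_0/4$. If $\rho$ is a pure product state, so is $\rho^\Gamma$. By Eq.~(\ref{PT}), its vector can be written $\eta\ket s+\ket v$, with $\eta=|e+e'|/\sqrt8$ and $|v|^2\ge1/2$. Since $\Gamma$ commutes with rotations,
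\[
\Lambda(\rho)^\Gamma=\Lambda_0(\rho^\Gamma)+Y.
\]
The operator norm of $Y$ is at most $\delta$, because $\Gamma$ preserves the Hilbert-Schmidt norm. Conservation of $p_s$ gives $\bra sY\ket s=0$.

For a unit vector $\ket\phi=\zeta\ket s+\ket y$, and with $v_{\rm av}$ the mean of $Rv$,
\[
\bra\phi\Lambda_0(\rho^\Gamma)\ket\phi=|\eta\bar\zeta+y^\dagger v_{\rm av}|^2+{\rm Var}(y^\dagger Rv).
\]
By Eq.~(\ref{variance}), this is at least $c_0|y|^2$. It is also at least $c_0\eta^2|\zeta|^2/2$, since $\eta|\zeta|\le|\eta\bar\zeta+y^\dagger v_{\rm av}|+|y|$. Average the first bound with the geometric mean of the two, and add the contribution of $Y$:
\begin{equation}
\bra\phi\Lambda(\rho)^\Gamma\ket\phi\ge\frac{c_0}4|y|^2+\left(\frac{c_0}8|e+e'|-2\delta\right)|\zeta||y|.
\end{equation}
The right side is always at least $-4\delta^2/c_0$, and it is nonnegative if $|e+e'|\ge16\delta/c_0$.

By Result~\ref{R1}(a), we may take $\delta=O(1/N)$, which proves (a). The finitely many $N$ with $\delta>c_0/4$ are absorbed into $c$. For (b), pass to subsequences along which $t_N$ converges or tends to infinity. By Result~\ref{R1}, the channel then tends to a mixture of local unitaries. For (c), Result~\ref{R1}(b) gives $\mathcal E_\infty(\tau)=\mathcal E(\Lambda_\tau^{\rm slow})$. Evenness in $\tau$ gives $\delta=O(\tau^2)$, and hence the upper bound.

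For the lower bound, start from $(\ket s+\ket{e_j})/\sqrt2$, where $e_j$ is the $j$th unit vector. This is the product state with antiparallel spins along that axis, and it has $p_s=1/2$. By Eq.~(\ref{channels}), its output has
\begin{equation}\label{coh}
r^{(j)}=\tfrac12\E\left[e^{-i\theta}\,n_j\,(n\circ\Phi_0^\tau)\right].
\end{equation}
Since $\{x_1,h\}=2b_2x_2x_3$ and $\{x_2,h\}=-2b_1x_1x_3$, we have
\[
n_1\{n_2,h\}-n_2\{n_1,h\}=-4a_1a_2x_3h/\Omega^2.
\]
Together with $\theta=w\tau+O(\tau^2)$ and evenness, this yields
\begin{equation}
{\rm Im}\left(r_2^{(1)}-r_1^{(2)}\right)=-8a_1^2a_2^2\mu_0\,\E[h/\Omega^4]\,\tau^2+O(\tau^4).
\end{equation}
One of the two imaginary parts has at least half this modulus. Equation~(\ref{witness}) then gives
\begin{equation}
\mathcal E_\infty(\tau)\ge\tfrac18g_0^8\mu_0^2(1-\gamma^2)^4\left(\E[h/\Omega^4]\right)^2\tau^4-O(\tau^6).
\end{equation}
The coefficient is positive at every temperature, including $T=\infty$.

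At $\gamma=0$, the flow $\Phi_0^\tau$ is the rotation about the third axis by the angle $-2gx_3\tau$. Also $\theta=-\varpi x_3\tau$, with $\varpi=g_0^2\mu_0/\Omega^2$. Averaging Eq.~(\ref{coh}) over the azimuth and over $x_3$ gives
\begin{equation}
{\rm Im}\,r_2^{(1)}=-\tfrac14\E\left[(1-u^2)\,e^{-(\varpi^2+4g^2)\tau^2/2}\sinh(2g\varpi\tau^2)\right].
\end{equation}
This is negative for all $\tau>0$, which completes the proof of Result~\ref{R2}.

We turn to the two product states studied in Ref.~\cite{JL}. By Result~\ref{R2}(a), the state $\ket{11}$ is exactly separable at any fixed time once $N$ is large. For $\ket{01}$, the limiting concurrence can be found explicitly.

\begin{result}\label{R3}
For the initial state $\ket{01}$ and any $\tau>0$, the concurrence at time $\tau\sqrt N$ converges to
\begin{equation}\label{conc}
C_\infty(\tau)=\left(\sqrt{q_+}-\sqrt{q_-}\right)^2,
\end{equation}
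where, with $u_m=u\circ\Phi_m^\tau$,
\begin{equation}\label{q}
q_\pm=\E\left[\frac{u^2(1-u_0^2)}4+\frac{1-u^2}{16}\left((1\pm u_+)^2+(1\mp u_-)^2\right)\right].
\end{equation}
It vanishes identically for $\gamma=0,\pm1$. For $0<|\gamma|<1$ and $\tau\to0$, it is asymptotic to a positive multiple of $\tau^4$ if $T<\infty$, and of $\tau^8$ if $T=\infty$.
\end{result}

The states $\ket{01}$ and $\ket{10}$ are $(\ket s\pm\ket{e_3})/\sqrt2$, up to phases. Their weights on $P_0$ and $P_\pm$ are $u^2/2$ and $(1-u^2)/4$. The probability of $S_z=\pm1$ is $(1-u^2)/2$ in the state $P_0$, and $(1\pm mu)^2/4$ in $P_m$ for $m\ne0$. Hence $q_\pm$ are the output populations of $S_z=\pm1$.

Both $H$ and the initial total state commute with the product of all $\sigma^z$. The output therefore commutes with $\sigma_{01}^z\sigma_{02}^z$. For such a state \cite{YE},
\[
C=2\max\left\{0,\ |\rho_{01,10}|-\sqrt{q_+q_-},\ |\rho_{00,11}|-\sqrt{\rho_{01,01}\rho_{10,10}}\right\}.
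\]
The map $x\to(x_1,-x_2,-x_3)$ commutes with the flows, preserves $\E$ and $u$, and reverses $\theta$. So $r_3$ is real, by Eq.~(\ref{coh}). The weights of $\ket s$ and $\ket{e_3}$ are $1/2$ and $1/2-q_+-q_-$, which gives $|\rho_{01,10}|=(q_++q_-)/2$. By positivity, the last entry of the maximum is at most $\sqrt{q_+q_-}-|\rho_{01,10}|\le0$. This proves Eq.~(\ref{conc}).

At $\tau=0$ we have $q_+=q_->0$. Thus $C_\infty$ is asymptotic to a positive multiple of $M^2$, where
\begin{equation}\label{M}
M=q_+-q_-=\langle S_z\rangle=\tfrac14\E[f\,(u_+-u_-)],\qquad f=1-u^2.
\end{equation}
The flow $\Phi_m^\tau$ is generated by $\mathcal A+m\mathcal D$, with $\mathcal A=\{\cdot,h\}$ and $\mathcal D=2\{\cdot,\Omega\}$. Both derivations are antisymmetric under $\E_0$, and $\mathcal D$ annihilates functions of $\Omega$. A direct calculation gives
\begin{equation}
W\equiv\{\Omega,h\}=\kappa\,x_1x_2x_3/\Omega,\qquad\kappa=gg_0^2\gamma(1-\gamma^2).
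\end{equation}
If $\kappa=0$, all flows conserve $\Omega$, and $M=0$ for all $\tau$.

Otherwise, we expand $M=\frac14\tau^2\E[f\,\mathcal{DA}u]+O(\tau^4)$. Integrate by parts, using $\mathcal D\varrho=2\beta W\varrho$ and $\mathcal Au=-\mu_0W/\Omega^2$. The outcome is
\begin{equation}
M=\tfrac12\beta\mu_0\kappa^2\,\E\left[\frac{(1-u^2)x_1^2x_2^2}{\Omega^4}\right]\tau^2+O(\tau^4),
\end{equation}
which settles the case $T<\infty$.

At $\beta=0$ we need the coefficient of $\tau^4$ in $M$. Moving two generators onto $f$, we find that it equals
\[
\tfrac1{48}\E_0\left[(\mathcal A^2f)(\mathcal{DA}u)+(\mathcal{DA}f)(\mathcal A^2u)\right]=\tfrac1{24}\E_0\left[f'u'\,(\mathcal AW)(\mathcal DW)\right].
\]
Primes denote derivatives in $\Omega$. We have dropped the terms $\varphi(\Omega)W^2\mathcal DW=\mathcal D(\varphi W^3/3)$, whose mean is zero. Put $y_1=x_1^2(x_2^2-x_3^2)$ and $y_2=x_2^2(x_3^2-x_1^2)$. Then
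\[
\mathcal AW=\frac{4g\kappa}{g_0\Omega}(a_1y_1+a_2y_2)-\frac{W^2}\Omega,\qquad
\mathcal DW=\frac{4\kappa}{\Omega^2}(a_1^2y_1+a_2^2y_2),
\]
and $f'u'=-2\mu_0^3/\Omega^5$. The coefficient is therefore a negative multiple of $\E_0[\Omega^{-8}J]$, where $J=(a_1y_1+a_2y_2)(a_1^2y_1+a_2^2y_2)$.

The function $\Omega^{-8}$ is a positive superposition of the weights $e^{-\lambda\Omega^2/2}$ with $\lambda>0$. Under such a weight, $x_1$ and $x_2$ have variances $\xi_j=1/(1+\lambda a_j^2)$. In units of $3\xi_1^2\xi_2^2$, the means of $y_1^2$, $y_2^2$ and $y_1y_2$ are
\[
4+4\lambda a_2^2+3\lambda^2a_2^4,\qquad4+4\lambda a_1^2+3\lambda^2a_1^4,\qquad-2-\lambda^2a_1^2a_2^2.
\]
In the same units, the mean of $J$ is
\[
2(a_1+a_2)\left[2(a_1-a_2)^2+a_1a_2(1+\lambda a_1a_2)^2\right]>0.
\]
So the coefficient does not vanish, and Result~\ref{R3} is proved.

The mechanism can be read from Eq.~(\ref{M}). Conservation of $p_s=1/2$ keeps the state on the boundary of the separable set or outside it, so any net magnetization implies entanglement. The levels $m=\pm1$ are equally populated, but they drive the bath along different orbits. For $0<|\gamma|<1$ the tilt of the field changes along these orbits, and the two contributions to $\langle S_z\rangle$ no longer cancel. Anisotropy is thus necessary for entangling $\ket{01}$, whereas the single-mode model favors $\gamma=0$.

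The effect is independent of $N$, but it can be small. Since $0<u\le1$,
\[
C_\infty\le|M|\le\frac{\E[a_1^2x_1^2+a_2^2x_2^2]}{4\mu_0^2}.
\]
For the values $\mu_0=2g$ and $g_0=T=g$ of Ref.~\cite{JL}, this is at most $1/48$ for all $\gamma$ and $\tau$.

\subsection{Bell states}

The singlet is stationary. The Bell state $(\ket{10}+\ket{01})/\sqrt2$ is $\ket{e_3}$, an eigenstate of $H_S$. By Result~\ref{R1}(a), its fidelity at a fixed time is
\begin{equation}
Fd(t)=\E\left[\left(u^2+(1-u^2)\cos2\Omega t\right)^2\right]+O(1/N).
\end{equation}
Since $\Omega$ has a probability density, the oscillations of this average die out as $t\to\infty$. They leave the plateau $Fd_0=\E[u^4+(1-u^2)^2/2]$. For weak coupling,
\begin{equation}
1-Fd_0=\frac{g_0^2}{2\mu_0^2}\sum_\pm\frac{(1\pm\gamma)^2}{1+\beta g(1\pm\gamma)}+O(g_0^4).
\end{equation}
The leading loss increases with $T$ and $g_0$, in agreement with Ref.~\cite{JL}. It also increases with $|\gamma|$, because $y^2/(1+\beta gy)$ is strictly convex for $y\ge0$. In this regime anisotropy does not protect the state.

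On the slow scale, put $p_0=u^2$ and $p_\pm=(1-u^2)/2$. Result~\ref{R1}(b) gives the limiting fidelity
\begin{equation}
Fd_\infty(\tau)=\sum_m\E\left[p_m\,(p_m\circ\Phi_m^\tau)\right].
\end{equation}
In its second derivative at $\tau=0$, the terms containing $\mathcal D$ cancel because $p_+=p_-$. Since $\mathcal A$ is antisymmetric under $\E$, the remaining terms equal $-\sum_m\E[(\mathcal Ap_m)^2]$. Therefore
\begin{equation}
Fd_\infty(\tau)=Fd_0-3\mu_0^4\kappa^2\,\E\left[x_1^2x_2^2/\Omega^8\right]\tau^2+O(\tau^4).
\end{equation}
For $\gamma=0,\pm1$ the flows conserve $u$, and the plateau persists for all $\tau$. For the other anisotropies a second decay begins at times of order $\sqrt N$. These are exactly the anisotropies for which $\ket{01}$ becomes entangled.

\section{Conclusion}\label{concl}

We have derived the large-$N$ dynamics of two qubits in a thermal spin bath with anisotropic $XY$ coupling, for all times up to any fixed multiple of $\sqrt N$. The bath first acts as a frozen random field. Later it follows one of three classical flows, selected by the level of the qubits. Three conclusions follow: (i) at fixed time the generated negativity is $O(N^{-2})$, so the single-mode model does not describe the Gibbs state of this bath; (ii) for $|\gamma|<1$ and every $0<T\le\infty$, entanglement which survives the thermodynamic limit appears at times of order $\sqrt N$ and not earlier, with an onset of order $\tau^4$; (iii) from $\ket{01}$ it appears if and only if $0<|\gamma|<1$, with the concurrence (\ref{conc}). Our estimates do not cover $T=0$ or times much longer than $\sqrt N$.

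\begin{thebibliography}{99}
\bibitem{Loss} D. Loss and D. P. DiVincenzo, Phys. Rev. A {\bf 57}, 120 (1998).
\bibitem{Braun} D. Braun, Phys. Rev. Lett. {\bf 89}, 277901 (2002).
\bibitem{Breuer} H.-P. Breuer, D. Burgarth, and F. Petruccione, Phys. Rev. B {\bf 70}, 045323 (2004).
\bibitem{Hamdouni} Y. Hamdouni, M. Fannes, and F. Petruccione, Phys. Rev. B {\bf 73}, 245323 (2006).
\bibitem{Yuan} X.-Z. Yuan, H.-S. Goan, and K.-D. Zhu, arXiv:cond-mat/0612049.
\bibitem{JL} J. Jing and Z.-G. L\"u, arXiv:cond-mat/0612619.
\bibitem{Carollo} F. Carollo, arXiv:2305.15547.
\bibitem{FM} M. Fantechi and M. Merkli, arXiv:2504.20891.
\bibitem{Barberena} D. Barberena, arXiv:2508.05751.
\bibitem{Merkulov} I. A. Merkulov, Al. L. Efros, and M. Rosen, Phys. Rev. B {\bf 65}, 205309 (2002).
\bibitem{HP} Y. Hamdouni and F. Petruccione, arXiv:0710.2001.
\bibitem{Erlingsson} S. I. Erlingsson and Yu. V. Nazarov, Phys. Rev. B {\bf 70}, 205327 (2004).
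\bibitem{Stanek} D. Stanek, C. Raas, and G. S. Uhrig, arXiv:1405.7594.
\bibitem{Xu} J. Xu, J. Jing, and T. Yu, arXiv:1009.2128.
\bibitem{Christ} H. Christ, J. I. Cirac, and G. Giedke, arXiv:0710.4120.
\bibitem{Anderson} R. F. V. Anderson, J. Funct. Anal. {\bf 4}, 240 (1969).
\bibitem{PST} G. Panati, H. Spohn, and S. Teufel, arXiv:math-ph/0201055.
\bibitem{BG} J. Bolte and R. Glaser, arXiv:math-ph/0204018.
\bibitem{ST} A. Stottmeister and T. Thiemann, arXiv:1504.02169.
\bibitem{Wootters} W. K. Wootters, Phys. Rev. Lett. {\bf 80}, 2245 (1998).
\bibitem{Peres} A. Peres, Phys. Rev. Lett. {\bf 77}, 1413 (1996).
\bibitem{Horodecki} M. Horodecki, P. Horodecki, and R. Horodecki, Phys. Lett. A {\bf 223}, 1 (1996).
\bibitem{Verstraete} F. Verstraete, K. Audenaert, J. Dehaene, and B. De Moor, J. Phys. A {\bf 34}, 10327 (2001).
\bibitem{BF} F. Benatti and R. Floreanini, Int. J. Quantum Inf. {\bf 4}, 395 (2006).
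\bibitem{McCutcheon} D. P. S. McCutcheon, A. Nazir, S. Bose, and A. J. Fisher, arXiv:0807.2202.
\bibitem{YE} T. Yu and J. H. Eberly, Quantum Inf. Comput. {\bf 7}, 459 (2007).
\end{thebibliography}

\end{document}
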